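\documentclass{amsart}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}

\DeclareMathOperator{\sw}{SW}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\quot}{\mathcal{B}}
\newcommand{\moduli}{\mathcal{M}}
\newcommand{\spinctext}{$\text{spin}^c$}

\title[The Furuta-Matsuo theorems via a square root]
{The Furuta-Matsuo perturbations and LeBrun's inequalities via a square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Furuta and Matsuo on perturbed Seiberg-Witten equations and on LeBrun's curvature inequalities.
We apply the Weitzenb\"ock formula for self-dual $2$-forms to $\sigma(\Phi)/|\sigma(\Phi)|^{1/2}$ instead of $\sigma(\Phi)$.
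The curvature inequalities then follow from the ordinary Seiberg-Witten equations for the given metric, with neither a conformal change nor a non-linear perturbation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth, closed, connected, oriented $4$-manifold.
When the Seiberg-Witten invariant $\sw(\s)$ of a \spinctext-structure $\s$ is non-zero, the solutions it provides constrain the curvature of every metric on $X$.
Furuta and Matsuo~\cite{FM} combined the scalar curvature and the self-dual Weyl curvature into a function $K_\theta$, and built it into a non-linear perturbation of the Seiberg-Witten equations.
They proved that the perturbed moduli spaces are compact, that these spaces compute $\sw(\s)$, and, as a consequence, that LeBrun's curvature inequalities hold in a sharper form involving $K_\theta$.
In this paper we reprove these results by a shorter route (Theorems~\ref{thm: compactness}, \ref{thm: invariants}, \ref{thm: square}, and~\ref{thm: linear}).

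For the scalar curvature alone, the inequalities have always had direct proofs.
Witten~\cite{Witten} and LeBrun~\cite{L95} integrated the Weitzenb\"ock formula for the Dirac operator and applied the Cauchy-Schwarz inequality.
LeBrun~\cite{L97} did the same after perturbing by a large multiple of a harmonic form, a perturbation due to Taubes~\cite{Taubes}.
To bring in the Weyl curvature, LeBrun~\cite{L98,L01,L02} applied a second Weitzenb\"ock formula to the $2$-form $\sigma(\Phi)$.
Its terms are quartic in the spinor $\Phi$, so the first formula has to be multiplied by $|\Phi|^2$, and the outcome is an estimate in $L^3$ where one in $L^2$ is wanted.
In~\cite{L01,L02} the exponent is corrected by solving a Yamabe-type problem.
LeBrun's simpler proof~\cite{L03}, which is also the one in his recent survey~\cite[Proposition 6.7]{L26}, solves the equations for a family of conformally related metrics.
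Furuta and Matsuo keep the quartic estimate and change the equations instead.

Our observation is that the wrong exponent need not appear at all.
The form
\[
	\tau := \sigma(\Phi)/|\sigma(\Phi)|^{1/2}
\]
is homogeneous of degree one in $\Phi$, so its Weitzenb\"ock formula can be added directly to that of $\Phi$.
The result, Proposition~\ref{prop: key}, lets $K_\theta$ replace the scalar curvature in the arguments of~\cite{Witten,L95,L97}.
The inequalities of Furuta and Matsuo then take a few lines each, and no longer depend on their perturbed equations, on a new compactness theorem, or on virtual neighbourhoods.
A reader interested in these inequalities can pass from Section~\ref{section: W} straight to Section~\ref{section: LeBrun}.

The same proposition handles the perturbed equations.
We prove compactness for a convex class of equations that contains both those of~\cite{FM} and the ordinary ones, so a line segment identifies the two invariants.
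This costs one standard mean value estimate.
It replaces the rescaling of the metric, the two intermediate systems, and the two maximum principle arguments in~\cite[Section 2.4]{FM}.

We now fix notation and show the method in its simplest case.
Let $g$ be a metric on $X$, with scalar curvature $R$, and let $w(x)$ be the lowest eigenvalue of the self-dual Weyl curvature $W^+$ acting on $\Lambda^+_x$.
Integrals are taken over $X$ against $d\mu_g$, and $h_\pm := \max(\pm h,0)$ for a function $h$.
As in~\cite{FM}, the quadratic map $\sigma\colon S^+\to\Lambda^+$ is normalised by $|\sigma(\Phi)| = |\Phi|^2/\sqrt8$.
We write $\sigma$ for $\sigma(\Phi)$, and put $\tau=0$ where $\Phi=0$, so that $|\tau|^2=|\sigma|$ everywhere.
For a connection $A$ on $\det(\s)$ we set
\[
	\F_A := \sqrt8\, iF_A^+ .
\]
If $\Pi$ is the $L^2$-projection onto the harmonic self-dual forms, then
\begin{equation}\label{eq: chern}
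	\Pi\F_A = 4\sqrt2\pi\, c_1^+(\s).
\end{equation}
After multiplying $\Phi$ by a constant, the ordinary Seiberg-Witten equations with a self-dual perturbation $\eta$ become
\begin{equation}\label{sw}
	D_A\Phi=0, \qquad \F_A = -r\sigma+\eta,
\end{equation}
where the constant $r>0$ is at our disposal.
There are reducible solutions, those with $\Phi=0$, exactly when $\eta$ lies on the \emph{wall} $\Pi\eta = 4\sqrt2\pi c_1^+(\s)$.
If $b^+(X)=1$, the wall separates two \emph{chambers}, and $\sw(\s)$ depends on a choice of one.
If $\eta$ is smooth and off the wall, and $\sw(\s)\neq0$ (in the chamber of $\eta$, when $b^+(X)=1$), then \eqref{sw} has a smooth solution; see~\cite{KM} for this background.

Take one solution of \eqref{sw} with $r=1$ and $\eta=0$.
The formulae \eqref{eq: forms}, \eqref{eq: kato}, and \eqref{eq: dirac} below give, in that order,
\[
	\int \Bigl(2w-\frac R3\Bigr)|\sigma|
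	\le \int|\nabla\tau|^2
	\le \sqrt2\int|\nabla_A\Phi|^2
	= -\int \bigl(R|\sigma|+|\sigma|^2\bigr).
\]
Hence $\|\sigma\|_2^2\le\int(\frac23R+2w)_-|\sigma|$.
By \eqref{eq: chern} and the Cauchy-Schwarz inequality,
\[
	32\pi^2 (c_1^+(\s))^2 \le \|\F_A\|_2^2 = \|\sigma\|_2^2
	\le \int \Bigl(\frac23R+2w\Bigr)_-^2 .
\]
This proves LeBrun's inequality~\cite[Theorem 2.4]{L01} from a single solution for a single metric.

\section{The perturbed equations}

Fix a smooth function $\theta\colon X\to\R/2\pi\Z$, and put $s=\sin\theta$ and $c=\cos\theta$.
Following~\cite{FM}, we define
\begin{align*}
	E_\theta(\psi) &:= \|(d+d^*)(s\psi)\|_2^2+\|\nabla(c\psi)\|_2^2+2\bigl\|d|\psi|\bigr\|_2^2,\\
	\lambda_\theta &:= \inf\bigl\{E_\theta(\psi)/\|\psi\|_2^2 \bigm| 0\ne\psi\in L^2_1(\Lambda^+)\bigr\}\ \ge 0,\\
	L_\theta &:= (1-s^2/3)R+2s^2w-|d\theta|^2,\\
	K_\theta &:= L_\theta+\lambda_\theta .
\end{align*}
We usually drop the subscript $\theta$.

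Fix also $p>4$ and a smooth connection $A_0$ on $\det(\s)$.
A \emph{configuration} is a pair $(A,\Phi)$ with $a:=A-A_0$ and $\Phi$ of class $L^p_1$.
The quotient of the space of configurations by the $L^p_2$ gauge group is denoted by $\quot$.

\subsection{Weitzenb\"ock formulae and the square root}\label{section: W}

We use two classical identities; both can be found, in the present normalisation, in~\cite[Section 3]{L02}.
The first says that, if $D_A\Phi=0$, then
\[
	\tfrac12\Delta|\Phi|^2+|\nabla_A\Phi|^2+\tfrac14R|\Phi|^2 = 2(iF_A^+,\sigma),
\]
where $\Delta=d^*d$.
Multiplied by $\sqrt2$, it becomes
\begin{equation}\label{eq: dirac}
	2\Delta|\sigma|+\sqrt2\,|\nabla_A\Phi|^2+R|\sigma| = (\F_A,\sigma).
\end{equation}
This holds almost everywhere for any configuration with $D_A\Phi=0$.
Indeed, $D_{A_0}\Phi=-\frac12a\cdot\Phi$ lies in $L^p_1$, so $\Phi$ and $|\sigma|$ lie in $L^p_2\subset C^1$, and the Weitzenb\"ock formula for $D_A^*D_A\Phi$ extends by continuity to $(a,\Phi)\in L^p_1\times L^p_2$.

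The second is $(d+d^*)^2=\nabla^*\nabla+R/3-2W^+$ on self-dual $2$-forms.
It implies
\begin{equation}\label{eq: forms}
	\|(d+d^*)\psi\|_2^2\le\int\Bigl[|\nabla\psi|^2+\Bigl(\frac R3-2w\Bigr)|\psi|^2\Bigr]
\end{equation}
for smooth $\psi$, and by density for all $\psi\in L^2_1(\Lambda^+)$.

\begin{proposition}\label{prop: key}
For any configuration with $D_A\Phi=0$, the form $\tau=\sigma/|\sigma|^{1/2}$ is Lipschitz, and
\begin{equation}\label{eq: key}
	\int K|\sigma| \ \le\ E(\tau)+\int L|\sigma| \ \le\ \int(\F_A,\sigma).
\end{equation}
\end{proposition}

\begin{proof}
The fibrewise map $\Phi\mapsto\tau$ is positively homogeneous of degree one and smooth away from $0$, hence Lipschitz.
As $\Phi$ is $C^1$, the form $\tau$ is Lipschitz and so belongs to $L^2_1$.
The first inequality in \eqref{eq: key} is now the definition of $\lambda$.

We claim that, almost everywhere,
\begin{equation}\label{eq: kato}
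	|\nabla\tau|^2+3\bigl|d|\tau|\bigr|^2\le\sqrt2\,|\nabla_A\Phi|^2 .
\end{equation}
By the parallelogram law, the bilinear map $B(\Phi,\Psi)=\frac14(\sigma(\Phi+\Psi)-\sigma(\Phi-\Psi))$ has length at most $1/\sqrt8$ on unit vectors.
Since $\nabla\sigma=2B(\Phi,\nabla_A\Phi)$, we recover LeBrun's Kato-type inequality
\[
	|\nabla\sigma|^2\le\tfrac12|\Phi|^2|\nabla_A\Phi|^2=\sqrt2\,|\tau|^2|\nabla_A\Phi|^2 .
\]
Where $\Phi\ne0$, we differentiate $\sigma=|\tau|\tau$ and use $(\tau,\nabla\tau)=|\tau|\,d|\tau|$ to find
\[
	|\nabla\sigma|^2=|\tau|^2\Bigl(|\nabla\tau|^2+3\bigl|d|\tau|\bigr|^2\Bigr).
\]
This gives \eqref{eq: kato} on $\{\Phi\neq0\}$.
On $\{\Phi=0\}$ the derivatives of $\tau$ and $|\tau|$ vanish almost everywhere, as for any Lipschitz function on its zero set.
The claim follows.

As in~\cite{FM}, the cross terms cancel in
\[
	|\nabla(s\tau)|^2+|\nabla(c\tau)|^2=|\nabla\tau|^2+|d\theta|^2|\tau|^2 .
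\]
Note also that $|d\theta|^2+s^2(R/3-2w)=R-L$.
Applying \eqref{eq: forms} to $s\tau$, then \eqref{eq: kato}, and then the integral of \eqref{eq: dirac}, we obtain
\begin{align*}
	E(\tau)
	&\le\int\Bigl[|\nabla\tau|^2+2\bigl|d|\tau|\bigr|^2+(R-L)|\tau|^2\Bigr]\\
	&\le\int\Bigl[\sqrt2\,|\nabla_A\Phi|^2+(R-L)|\sigma|\Bigr]
	=\int(\F_A,\sigma)-\int L|\sigma| . \qedhere
\end{align*}
\end{proof}

\subsection{Admissible perturbations}

Consider the equations
\begin{equation}\label{psw}
	D_A\Phi=0,\qquad \F_A=-f(x,|\sigma|)\,\sigma+\eta .
\end{equation}
Here $\eta$ is an $L^\infty$ self-dual $2$-form, and $f\colon X\times[0,\infty)\to[0,\infty)$ is bounded, measurable in the first variable, and continuous in the second.
Let $\moduli(f,\eta)\subset\quot$ be the moduli space of all solutions, reducible or not.

\begin{defn}
The pair $(f,\eta)$ is \emph{admissible} if there are $T,\kappa>0$ such that
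\begin{equation}\label{eq: admissible}
	tf(x,t)+K(x)-|\eta(x)|\ge\kappa
	\qquad\text{for almost all $x$ and all $t\ge T$.}
\end{equation}
\end{defn}

The left-hand side is concave in $(f,\eta)$.
Hence the segment between two admissible pairs consists of admissible pairs, with common constants $T$ and $\kappa$.

We need two examples.
The ordinary equations \eqref{sw}, where $f=r$, are admissible for every $\eta$.
The equations of Furuta and Matsuo are given by
\begin{equation}\label{eq: FM}
	f(x,t)=\beta(t)\,(K_-(x)+\epsilon),\qquad \eta=K_+\hat\omega .
\end{equation}
Here $\epsilon>0$, the self-dual form $\hat\omega$ is measurable with $\|\hat\omega\|_\infty\le1$, and $\beta\colon[0,\infty)\to[0,2]$ is a smooth function, equal to $1$ near $0$, with $t\beta(t)\le1$ everywhere and $t\beta(t)=1$ for $t\ge1$.
For $t\ge1$ the left-hand side of \eqref{eq: admissible} is at least $K_-+\epsilon+K-K_+=\epsilon$, so this pair is admissible too.

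\subsection{Compactness}

We treat a whole segment of equations at once.

\begin{theorem}\label{thm: compactness}
Let $(f_0,\eta_0)$ and $(f_1,\eta_1)$ be admissible, and put $(f_u,\eta_u)=(1-u)(f_0,\eta_0)+u(f_1,\eta_1)$.
Then
\[
	\bigcup_{u\in[0,1]}\{u\}\times\moduli(f_u,\eta_u)\ \subset\ [0,1]\times\quot
\]
is compact.
In particular, the moduli space for \eqref{eq: FM} is compact for all $\theta$, $\hat\omega$, and~$\epsilon$.
\end{theorem}

\begin{proof}
We write $C$ for constants independent of $u$ and of the solution.
Substituting \eqref{psw} into \eqref{eq: key} gives
\[
	\int\Bigl[|\sigma|f_u(x,|\sigma|)+K-|\eta_u|\Bigr]\,|\sigma|\le0 .
\]
The bracket is at least $\kappa$ where $|\sigma|\ge T$, and at least $-C$ elsewhere.
Therefore $\|\sigma\|_1\le C$.

Since $f_u\ge0$, the formula \eqref{eq: dirac} gives $(\Delta+1)|\sigma|\le C|\sigma|$.
The operator $(\Delta+1)^{-1}$ preserves inequalities and is bounded from $L^3$ to $L^3_2\subset C^0$, so
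\[
	\|\sigma\|_\infty\le C\|\sigma\|_3\le C\|\sigma\|_\infty^{2/3}\|\sigma\|_1^{1/3}.
\]
Thus $\Phi$ is uniformly bounded, and by \eqref{psw} so is $F_A^+$.

The rest is the usual elliptic argument.
Choose a gauge in which $d^*a=0$ and the harmonic part of $a$ lies in a fixed bounded set.
The $L^p$ elliptic estimates for
\[
	(d^*+d^+)a=F_A^+-F_{A_0}^+,\qquad D_{A_0}\Phi=-\tfrac12a\cdot\Phi
\]
bound first $a$ and then $\Phi$ in $L^p_1$.
As $L^p_1\subset C^0$ is compact, any sequence of solutions has a subsequence along which $u$ converges and $(a,\Phi)$ converges uniformly.
By \eqref{psw} and dominated convergence, both right-hand sides then converge in $L^p$.
The elliptic estimates, applied to differences, show that $(a,\Phi)$ converges in $L^p_1$, and the limit is a solution.
\end{proof}

\begin{remark}
The last assertion of the theorem is~\cite[Theorem 4]{FM}.
The pairs in~\cite[Theorem 5]{FM} satisfy $|\eta|\le K_+$ and $tf\ge K_-+\kappa$ for large $t$, so they are covered as well; we have made explicit the continuity in $t$ that is used to pass to the limit.
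That theorem also requires $tf$ to be bounded, which excludes the ordinary equations.
Dropping this requirement is what shortens the next proof.
\end{remark}

\subsection{Invariants}

Suppose that $b^+(X)\ge1$, and fix a homology orientation.
The invariant of \eqref{eq: FM} is defined in~\cite{FM} by Ruan's virtual neighbourhood construction~\cite{Ruan}.
This assigns a homology class in the irreducible part $\quot^*$ of $\quot$ to a smooth Fredholm section of a Banach bundle over $\quot^*$, provided that the zero set is compact and the determinant line is oriented.
The invariant is obtained by pairing this class with the cohomology class used to define $\sw(\s)$.
Like~\cite{FM}, we use two general properties of the construction:
\begin{enumerate}
\item[(i)] for a transverse section, the class is the fundamental class of the zero set;
\item[(ii)] the class is constant along a smooth path of such sections whose total zero set in $[0,1]\times\quot^*$ is compact.
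\end{enumerate}

Whatever $f$ is, \eqref{psw} has reducible solutions exactly when $\eta$ is on the wall.
If $b^+(X)>1$ and $K_+\hat\omega$ is on the wall, the reducibles are first removed, as usual, by adding to $\eta$ a small non-zero harmonic self-dual form.
The pair stays admissible if this form has supremum norm less than $\epsilon$, and the proof below applies to every such choice.

\begin{theorem}[{\cite[Theorem 7]{FM}}]\label{thm: invariants}
Let $\theta$, $\hat\omega$, and $\epsilon$ be arbitrary, except that, when $b^+(X)=1$, the equations given by \eqref{eq: FM} are required to have no reducible solution.
Then their invariant equals $\sw(\s)$, taken in the chamber of $K_+\hat\omega$ when $b^+(X)=1$.
\end{theorem}

\begin{proof}
Let $(f_0,\eta_0)$ be the given pair, with $\eta_0$ off the wall.
Let $f_1=\sqrt8$, and let $\eta_1$ be a generic smooth form close to $\Pi\eta_0$.
Along the segment $(f_u,\eta_u)$ the projection $\Pi\eta_u$ stays close to $\Pi\eta_0$, so the wall is never met.
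By Theorem~\ref{thm: compactness}, the total zero set is a compact subset of $[0,1]\times\quot^*$.

The term $f_u(x,|\sigma|)\sigma$ is a sum of smooth fibrewise functions of $\Phi$ with bounded coefficients, so it defines a smooth map $[0,1]\times C^0\to L^p$.
Since $L^p_1\subset C^0$ is compact, it contributes a compact operator to the linearisation.
We therefore have a smooth path of Fredholm sections, oriented by the homology orientation.
At $u=1$ it is the ordinary Seiberg-Witten section with a generic perturbation, and (i) and (ii) finish the proof.
\end{proof}

\section{The curvature inequalities}\label{section: LeBrun}

This section uses only Proposition~\ref{prop: key} and the ordinary equations \eqref{sw}.
The arguments are those of~\cite{Witten,L95} and~\cite{L97} for the scalar curvature, with $K$ in place of $R$.
Throughout, $g$ is any metric, $\theta\colon X\to\R/2\pi\Z$ is any smooth function, and
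\[
	K=\Bigl(1-\frac13\sin^2\theta\Bigr)R+2(\sin^2\theta)\,w-|d\theta|^2+\lambda_\theta .
\]

\begin{theorem}[{\cite[Theorem 8]{FM}}]\label{thm: square}
Suppose that $b^+(X)\ge1$ and $\sw(\s)\neq0$.
When $b^+(X)=1$, suppose that $c_1^+(\s)\ne0$ and that the invariant is taken in the chamber of $\eta=0$.
Then
\[
	32\pi^2(c_1^+(\s))^2\le\int (K_-)^2 .
\]
\end{theorem}

\begin{proof}
We may assume that $c_1^+(\s)\ne0$.
Then \eqref{sw} has a solution with $\F_A=-\sigma$, and \eqref{eq: key} gives
$\|\sigma\|_2^2\le-\int K|\sigma|\le\|K_-\|_2\|\sigma\|_2$.
By \eqref{eq: chern},
\[
	32\pi^2(c_1^+(\s))^2\le\|\F_A\|_2^2=\|\sigma\|_2^2\le\|K_-\|_2^2 . \qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 9]{FM}}]\label{thm: linear}
Let $\omega$ be a harmonic self-dual $2$-form, and suppose that $\sw(\s)\ne0$.
When $b^+(X)=1$, the invariant is taken in the chamber of $K_+\omega/|\omega|$, this form being $0$ where $\omega=0$.
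Then
\[
	\int K\,\frac{|\omega|}{\sqrt2}\le4\pi\,c_1(\s)\cdot[\omega].
\]
\end{theorem}

\begin{proof}
Put $N=4\sqrt2\pi\,c_1(\s)\cdot[\omega]$.
We must show that $\int K|\omega|\le N$, and we may assume that $\omega\neq0$.
If $b^+(X)=1$, the wall is $\{\eta\mid\int(\eta,\omega)=N\}$.
In that case either $\int K_+|\omega|\le N$, and we are done, or the given chamber is $\{\eta\mid\int(\eta,\omega)>N\}$, which contains $r\omega$ for large $r$.

For all large $r$ we can therefore solve \eqref{sw} with $\eta=r\omega$, that is, with $\F_A=r(\omega-\sigma)$.
By \eqref{eq: chern},
\begin{equation}\label{eq: N}
	N=\int(\F_A,\omega)=\int(\F_A,\sigma)+r\|\omega-\sigma\|_2^2 .
\end{equation}
Now \eqref{eq: key} and $K|\sigma|\ge K|\omega|-|K|\,|\omega-\sigma|$ give
\[
	N\ge\int K|\omega|+\int\Bigl[r|\omega-\sigma|^2-|K|\,|\omega-\sigma|\Bigr]
	\ge\int K|\omega|-\frac{\|K\|_2^2}{4r}.
\]
Let $r\to\infty$.
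\end{proof}

The middle term of \eqref{eq: key} settles the case of equality in LeBrun's inequality.

\begin{corollary}[{LeBrun; see \cite[Corollary 10 and Theorem 11]{FM}}]\label{cor: LeBrun}
Let $\delta\in[0,1]$, and let $\theta$ be a constant with $\sin^2\theta=\delta$.
Under the hypotheses of Theorem~\ref{thm: linear},
\[
	\int\bigl((1-\delta/3)R+2\delta w\bigr)\frac{|\omega|}{\sqrt2}\le4\pi\,c_1(\s)\cdot[\omega].
\]
If equality holds and $\omega\ne0$, then $g$ is almost K\"ahler, with symplectic form a positive constant multiple of $\omega$.
If in addition $\delta<1$, then $g$ is K\"ahler.
\end{corollary}

\begin{proof}
The inequality reads $\int L|\omega|\le N$, and it holds because $L\le K$.

Suppose that $\int L|\omega|=N$ and $\omega\neq0$.
Then $\int K_+|\omega|\ge N$, so when $b^+(X)=1$ the given chamber is the one containing $r\omega$ for large $r$.
Hence the solutions used above exist; write $\sigma_r$ and $\tau_r$ for their forms.
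From \eqref{eq: N} and \eqref{eq: key},
\[
	E(\tau_r)+r\|\omega-\sigma_r\|_2^2
	\le\int L\,(|\omega|-|\sigma_r|)
	\le\|L\|_2\|\omega-\sigma_r\|_2 .
\]
Thus $\|\omega-\sigma_r\|_2\le\|L\|_2/r$ and $E(\tau_r)\to0$.
The map $v\mapsto v/|v|^{1/2}$ is H\"older continuous of exponent $1/2$, so $\tau_r$ converges in $L^4$ to $\alpha:=\omega/|\omega|^{1/2}$.
Since $E(\tau_r)\to0$, we have $d|\alpha|=0$ and $(\cos\theta)\nabla\alpha=0$ as distributions.
The first equation says that $|\omega|$ is constant, so $\sqrt2\,\omega/|\omega|$ is a symplectic form compatible with $g$.
When $\delta<1$, the second says that this form is parallel.
\end{proof}

\begin{remark}
Theorem 11 of~\cite{FM} is worded as an equivalence, and Corollary~\ref{cor: LeBrun} contains the implication that is proved there.
The converse needs further hypotheses.
For instance, when $b^+(X)>1$, conjugating $\s$ preserves the condition $\sw(\s)\ne0$ and the left-hand side of the inequality, but reverses the sign of the right-hand side.
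\end{remark}

\begin{thebibliography}{99}

\bibitem{FM}
M.~Furuta and S.~Matsuo,
\emph{The perturbation of the Seiberg-Witten equations revisited},
J. Math. Soc. Japan \textbf{68} (2016), 1655--1668.
Statement numbers refer to the preprint, arXiv:1405.1219.

\bibitem{KM}
P.~Kronheimer and T.~Mrowka,
\emph{Monopoles and three-manifolds},
Cambridge University Press, 2007.

\bibitem{L95}
C.~LeBrun,
\emph{Polarized $4$-manifolds, extremal K\"ahler metrics, and Seiberg-Witten theory},
Math. Res. Lett. \textbf{2} (1995), 653--662.

\bibitem{L97}
C.~LeBrun,
\emph{Yamabe constants and the perturbed Seiberg-Witten equations},
Comm. Anal. Geom. \textbf{5} (1997), 535--553.

\bibitem{L98}
C.~LeBrun,
\emph{Weyl curvature, Einstein metrics, and Seiberg-Witten theory},
Math. Res. Lett. \textbf{5} (1998), 423--438.

\bibitem{L01}
C.~LeBrun,
\emph{Ricci curvature, minimal volumes, and Seiberg-Witten theory},
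Invent. Math. \textbf{145} (2001), 279--316.

\bibitem{L02}
C.~LeBrun,
\emph{Hyperbolic manifolds, harmonic forms, and Seiberg-Witten invariants},
Geom. Dedicata \textbf{91} (2002), 137--154.

\bibitem{L03}
C.~LeBrun,
\emph{Einstein metrics, four-manifolds, and differential topology},
Surveys in Differential Geometry VIII, International Press, 2003, 235--255.

\bibitem{L26}
C.~LeBrun,
\emph{An overview of Einstein $4$-manifolds},
arXiv:2609.03033 (2026).

\bibitem{Ruan}
Y.~Ruan,
\emph{Virtual neighborhoods and the monopole equations},
Topics in symplectic $4$-manifolds (Irvine, CA, 1996), International Press, 1998, 101--116.

\bibitem{Taubes}
C.~H. Taubes,
\emph{The Seiberg-Witten invariants and symplectic forms},
Math. Res. Lett. \textbf{1} (1994), 809--822.

\bibitem{Witten}
E.~Witten,
\emph{Monopoles and four-manifolds},
Math. Res. Lett. \textbf{1} (1994), 769--796.

\end{thebibliography}

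\end{document}
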